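\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{conjecture}{Fishburn's conjecture}

\newcommand{\IC}{\operatorname{IC}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cls}{\operatorname{cls}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Syn}{\mathcal{S}}

\title{Models with few lengths and Fishburn's conjecture\\ on the interval count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interval count of an interval order is the least number of distinct lengths in any of its models. Fishburn conjectured in the 1980s that an order with interval count $k$ has at least $3k-2$ elements, which would be best possible. To our knowledge, the best general lower bound has remained $2k$. We raise it to $(111k-92)/38 > 2.92k-2.5$. We also prove the exact bound $3k-2$ in three cases: when all the maximal antichains have the same size, as happens in the conjectured extremal orders; when $k \leq 13$; and when the width is at most one sixth of the number of elements. The conjecture is not settled in full, as the slope of the general bound falls short by $3/38$. One step of our construction is expressed as a potential on the synthetic graph of the order.

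\vspace*{.2\baselineskip}
{\bf Keywords:} interval orders, interval graphs, interval count, synthetic graph, extremal problems.
\end{abstract}

\section{Introduction}

This article is about the number of different lengths that are needed to represent an interval order of a given size. A \emph{model} of a finite partial order $P=(X,\prec)$ assigns a closed interval $[x^-,x^+]$ to each $x\in X$ so that $x\prec y$ if and only if $x^+<y^-$. The orders that have a model are the \emph{interval orders}, and their incomparability graphs are the \emph{interval graphs}. The \emph{interval count} $\IC(P)$ is the minimum, over all the models of $P$, of the number of distinct values taken by $x^+-x^-$. The interval count of an interval graph is the minimum of $\IC(P)$ over the orders $P$ that have it as their incomparability graph. Hence every upper bound for orders holds for graphs as well.

The orders with interval count $1$ are the semiorders, which are well understood~\cite{PirlotVincke}. Larger values were first considered at the suggestion of Graham, and were studied by Leibowitz et al.~\cite{LAP} and by Fishburn~\cite[Chapter~9]{Fishburn}; see~\cite{Survey} for a survey. The obvious way to force $k$ lengths is to force $k$ nested intervals. Each interval but the first is kept inside the previous one by two auxiliary elements, one on each side, so $3k-2$ elements suffice. Write $\sigma(k)$ for the least number of elements of an interval order with interval count at least $k$.

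\begin{conjecture}[\cite{Fishburn}; see also~\cite{Survey,FMOS}]
$\sigma(k)=3k-2$ for every $k\geq 1$. Equivalently, every interval order with $n$ elements has a model with at most $\lceil n/3\rceil$ lengths.
\end{conjecture}

The difficulty is that nesting is not the only reason for needing many lengths. Indeed, there are orders with arbitrarily large interval count in which no three intervals are forced to be nested~\cite{Fishburn} (see also~\cite{TwoCount}). Fishburn showed that $2k\leq\sigma(k)\leq 3k-2$ for $k\geq 2$, and verified his conjecture for $k\leq 7$. More than three decades later, Francis et al.~\cite{FMOS} proved it for trivially perfect orders and for split orders. We know of no improvement on the lower bound $2k$ for general orders.

When the lengths are prescribed, finding a model amounts to finding a potential in a weighted digraph. Pirlot~\cite{Pirlot90,Pirlot91} introduced a sparse digraph for this purpose, the \emph{synthetic graph} of a semiorder. Related digraphs for interval orders were used by Isaak~\cite{Isaak}, Boyadzhiyska et al.~\cite{BIT}, and Bir\'o et al.~\cite{Polyhedron}. Soulignac~\cite{Soulignac} extended synthetic graphs to circular-arc models, and showed how to build a unit model in two stages. A coarse potential is computed first. The edges for which it is tight form an acyclic digraph, and a small correction that increases along this digraph breaks the ties. Our proof of Theorem~\ref{thm:rounding} has a similar form, in a problem in which the lengths are ours to choose.

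\subsection{Contributions and outline}

Let $P$ be an interval order with $n$ elements and interval count $k$. We prove that
\[
 n\;\geq\;3k-2-\frac{3k+16}{38}.
\]
Thus $0.343n+1$ lengths are always enough, whereas the previous bound was $n/2$ and the conjectured one is $\lceil n/3\rceil$. We also prove that $n\geq 3k-2$ whenever
\begin{enumerate}[(i)]
 \item all the maximal antichains of $P$ have the same size, or
 \item $k\leq 13$, or
 \item the width of $P$ is not strictly between $n/6$ and $n/3$.
\end{enumerate}
The class in (i) contains the nested example above, so the extremal problem is solved exactly for this class and every $k$. We were not able to prove the conjecture for all orders.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:synthetic} we use the synthetic graph to build models with few lengths. In Section~\ref{sec:witness} we show that an order with interval count $k$ contains $k$ elements that are long and cannot all be close to the ends of the model. The remaining sections measure how much these elements overlap. Section~\ref{sec:general} contains the general bound together with (ii) and (iii), and Section~\ref{sec:pure} contains (i). In Section~\ref{sec:remarks} we explain what is missing for the full conjecture.

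\section{Preliminaries}
\label{sec:prelim}

Throughout, $P=(X,\prec)$ is an interval order with $n\geq 1$ elements. Its \emph{width} $\omega$ is the size of a largest antichain. For sets of reals, $A\leq B$ means that $\alpha\leq\beta$ for all $\alpha\in A$ and $\beta\in B$, and $A<B$ is defined likewise.

We use the following classical facts (see~\cite{Fishburn} and~\cite[Section~1]{Hilbert}). There are a unique integer $q$ and a unique model $x\mapsto[a(x),b(x)]$ of $P$ such that
\[
 \{a(x)\mid x\in X\}=\{b(x)\mid x\in X\}=\{1,\ldots,q\}.
\]
This is the \emph{canonical model}. The maximal antichains of $P$ are the sets $C_i=\{x\mid a(x)\leq i\leq b(x)\}$ for $1\leq i\leq q$.

Outside $C_i$ there is an element with $b(x)=j$ for each $j<i$, and an element with $a(x)=j$ for each $j>i$. These $q-1$ elements are distinct, so
\begin{equation}
 n\geq q+\omega-1. \label{eq:count}
\end{equation}

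The \emph{span}, \emph{class}, and \emph{level} of $x\in X$ are
\[
 \spn(x)=b(x)-a(x)+1,\qquad
 \cls(x)=\left\lceil\frac{\spn(x)}{2}\right\rceil,\qquad
 \lev(x)=\min\{a(x),\,q+1-b(x)\}.
\]
The level tells how close $x$ gets to an end of the canonical model. Note that $1\leq\lev(x)\leq(q+1)/2$.

For $c\in\{0,1\}$, let $\IC_c(P)$ be the minimum, over all the models of $P$, of the number of distinct lengths among the elements of level greater than $c$. Thus $\IC_0=\IC$, while $\IC_1$ disregards the lengths of the elements of $C_1\cup C_q$. We set $\IC_1=0$ for the empty order.

Given reals $x^-,x^+$ for each $x\in X$, let $L_i=\{x^-\mid a(x)=i\}$ and $R_i=\{x^+\mid b(x)=i\}$.

\begin{observation}\label{obs:chain}
The reals $x^-,x^+$ define a model of $P$ if and only if
\begin{equation}
 L_1\leq R_1<L_2\leq R_2<\cdots<L_q\leq R_q. \label{eq:chain}
\end{equation}
\end{observation}

\begin{proof}
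They define a model precisely when $x^-\leq y^+$ for $a(x)\leq b(y)$, and $y^+<x^-$ for $b(y)<a(x)$. These conditions include those in~\eqref{eq:chain}. Conversely, they follow from~\eqref{eq:chain} by transitivity, because no $L_i$ or $R_i$ is empty.
\end{proof}

The nested example of the introduction is the order $N_k$ with canonical model
\[
 x_i=[i,2k-i]\quad(1\leq i\leq k),\qquad
 y_i=[1,i],\quad z_i=[2k-i,2k-1]\quad(1\leq i<k).
\]
It has $3k-2$ elements, and each of its maximal antichains has $k$ elements. By~\eqref{eq:chain}, $x_{i+1}$ is shorter than $x_i$ in every model. Hence $\IC(N_k)\geq k$ and $\sigma(k)\leq 3k-2$.

\section{The synthetic graph of an interval order}
\label{sec:synthetic}

With the terminology of~\cite{Pirlot91,Soulignac}, the \emph{synthetic graph} $\Syn$ of $P$ is the digraph on $X$ that has
\begin{itemize}
 \item a \emph{nose} $x\to y$ whenever $b(x)+1=a(y)$, and
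 \item a \emph{hollow} $x\to y$ whenever $a(x)=b(y)$.
\end{itemize}
Compare also the key graph of~\cite{Polyhedron}. Given lengths $\ell\colon X\to\mathbb{R}_{\geq0}$, put $\sep(x\to y)=\ell(x)$ for a nose and $\sep(x\to y)=-\ell(y)$ for a hollow. The \emph{slack} of $x\to y$ under a potential $\pi\colon X\to\mathbb{R}$ is $\pi(y)-\pi(x)-\sep(x\to y)$. Noses encode the inequalities $R_i<L_{i+1}$, and hollows encode the inequalities $L_i\leq R_i$. So, by Observation~\ref{obs:chain}, the intervals $[\pi(x),\pi(x)+\ell(x)]$ form a model if and only if every nose has positive slack and every hollow has nonnegative slack.

\subsection{Rounding the canonical model}

Each element can choose between two consecutive integer lengths, regardless of what the others choose.

\begin{theorem}\label{thm:rounding}
If $\ell(x)\in\{\spn(x)-1,\spn(x)\}$ for every $x\in X$, then $P$ has a model in which every $x$ has length $\ell(x)$.
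\end{theorem}

\begin{proof}
Call $x$ \emph{long} if $\ell(x)=\spn(x)$, and \emph{short} otherwise. Define a coarse potential $\pi$ by
\[
 [\pi(x),\pi(x)+\ell(x)]=
 \begin{cases}
  [a(x)-1,\ b(x)] & \text{if $x$ is long,}\\
  [a(x)-\frac12,\ b(x)-\frac12] & \text{if $x$ is short.}
 \end{cases}
\]
A nose between long elements and a hollow between short elements have slack $0$. Every other edge has slack at least $1/2$.

The noses with slack $0$ form an acyclic digraph, because $b$ increases strictly along every nose. Add $b(x)/(4q)$ to $\pi(x)$ for every long $x$. The noses between long elements now have positive slack, and the hollows between short elements are unaffected. The slack of any other edge changes by at most $1/4$, so it remains positive.
\end{proof}

In particular, each $x$ can take the odd one of its two lengths, which is $2\cls(x)-1$.

\begin{corollary}\label{cor:classes}
$P$ has a model in which elements of the same class have the same length.
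\end{corollary}

\subsection{Stretching the outer levels}

Near the ends of a model, lengths can also be made equal by stretching intervals outwards. This is the natural argument for Fishburn's bound $q\geq 2\IC(P)-1$~\cite{Fishburn}, and we claim no novelty for it. What we need is that it can be started at any level.

\begin{lemma}\label{lem:stretch}
For every model of $P$ and every integer $p\geq 0$, there is a model in which the elements of level greater than $p$ keep their intervals and, for each $i\leq p$, all the elements of level $i$ have the same length.
\end{lemma}

\begin{proof}
Fix $i\leq(q+1)/2$ and let $i'=q+1-i\geq i$. It suffices to equalize the lengths at level $i$ without changing the intervals of greater level, since this step can be repeated for decreasing values of $i$.

Let $\lambda$ be the greatest length in the model. Move the endpoints in $L_j\cup R_j$ by $-\lambda$ for each $j<i$, and by $+\lambda$ for each $j>i'$. Only elements of level less than $i$ are affected. Next, stretch each $x$ of level $i$ to length $\lambda$. If $a(x)=i$, do so by moving $x^-$ to the left. Otherwise $b(x)=i'$, and we move $x^+$ to the right.

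The endpoints in $L_i$ move left by at most $\lambda$, while those in $R_{i-1}$ (if $i>1$) move left by exactly $\lambda$. The symmetric statement holds for $R_{i'}$ and $L_{i'+1}$. The sets strictly between $L_i$ and $R_{i'}$ in~\eqref{eq:chain} do not move. Hence~\eqref{eq:chain} is preserved.
\end{proof}

With $p=1$, the lemma gives
\begin{equation}
 \IC(P)\leq \IC_1(P)+1. \label{eq:inner}
\end{equation}
Applied to the first $c+p$ levels of the model in Corollary~\ref{cor:classes}, it gives
\begin{equation}
 \IC_c(P)\leq p+\bigl|\{\cls(x)\mid \lev(x)>c+p\}\bigr|
 \qquad\text{for } c\in\{0,1\} \text{ and } p\geq 0. \label{eq:upper}
\end{equation}

\section{Witnesses for the interval count}
\label{sec:witness}

Inequality~\eqref{eq:upper} gives one condition for each $p$. The purpose of this section is to gather all of them into a single set of elements.

Say that $U\subseteq X$ is \emph{$c$-sparse} when, for every integer $p\geq0$, at most $p$ elements of $U$ have level at most $c+p$. Taking $p=0$, all its elements have level greater than $c$. A \emph{$c$-witness} of size $k$ is a $c$-sparse set of $k$ distinct elements $u_1,\ldots,u_k$ such that $\spn(u_j)\geq 2j-1$ for every $j$. The spans of a witness of size $k$ add up to at least $k^2$.

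The sparse sets form the usual matroid of unit-time jobs with deadlines~\cite[Section~16.5]{CLRS}, and the proof below is its greedy algorithm.

\begin{theorem}\label{thm:witness}
$P$ has a $c$-witness of size $\IC_c(P)$, for $c\in\{0,1\}$.
\end{theorem}

\begin{proof}
Let $k=\IC_c(P)$. We choose $u_k,\ldots,u_1$ in this order. Suppose $j\geq1$ and a $c$-sparse set $U=\{u_{j+1},\ldots,u_k\}$ has been chosen. Let $p$ be the greatest integer such that exactly $p$ elements of $U$ have level at most $c+p$. It exists, because $0$ has this property and no integer above $|U|$ does.

We claim that some $x\notin U$ has $\lev(x)>c+p$ and $\cls(x)\geq j$. Otherwise, every element of level greater than $c+p$ either has class less than $j$ or is one of $k-j-p$ elements of $U$. Then~\eqref{eq:upper} yields $k\leq p+(j-1)+(k-j-p)=k-1$, which is absurd.

Let $u_j=x$, and note that $\spn(x)\geq 2j-1$. For $p'\leq p$, adding $x$ to $U$ does not change the number of elements of level at most $c+p'$. For $p'>p$, this number was at most $p'-1$ by the choice of $p$. Hence $U\cup\{x\}$ is $c$-sparse.
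\end{proof}

When a $0$-witness of size $k=\IC(P)$ is sorted by level, its $i$-th element has level at least $i$. In particular $k\leq(q+1)/2$, so the \emph{excess}
\[
 t=q-(2k-1)
\]
is nonnegative. By~\eqref{eq:count},
\begin{equation}
 3k-2-n\;\leq\;k-t-\omega. \label{eq:defect}
\end{equation}
We therefore look for lower bounds on the width.

\section{The size of an order with a given interval count}
\label{sec:general}

In this section $k=\IC(P)$ and $t$ is the excess. We estimate $\omega$ by averaging the overlap of a witness over a window at the center of the canonical model. Fix an integer $\rho\geq1$, let $W=[-\rho,\rho]$, and write $|J|$ for the length of an interval $J$. For $z\geq0$, put
\[
 z^*=\max\{z,\rho\},\qquad
 g_\rho(z)=\log_2\frac{z^*+\rho}{2\rho},\qquad
 \psi_\rho(z)=\frac{z^*-z}{\rho}.
\]
We drop the subscript when $\rho$ is clear. Both functions are nonnegative and $g$ is nondecreasing. Since $\rho$ is an integer, $g$ is concave between any two consecutive integers.

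\begin{lemma}\label{lem:window}
If $J\subseteq[-r,r]$ is an interval with $|J|\geq 2f>0$, then
\[
 1-\frac{|J\cap W|}{2\rho}\;\leq\;g(r)-g(f)+\psi(f).
\]
\end{lemma}

\begin{proof}
Note that $f\leq r$. Let $\theta=(r^*-f^*)/(f^*+\rho)\geq0$, so that $g(r)-g(f)=\log_2(1+\theta)$. The inequality is clear if $\theta\geq1$ or $W\subseteq J$.

Otherwise $J\setminus W$ lies on one side of $W$, so $|J\cap W|\geq 2f-(r^*-\rho)$. The left hand side is then at most
\[
 \frac{r^*+\rho-2f}{2\rho}
 =\psi(f)+\frac{\theta(f^*+\rho)-(f^*-\rho)}{2\rho}
 \leq\psi(f)+\frac{\theta(f^*+\rho)-\theta(f^*-\rho)}{2\rho}
 =\psi(f)+\theta.
\]
Finally, $\theta\leq\log_2(1+\theta)$ for $0\leq\theta\leq1$, by concavity.
\end{proof}

The bound is a function of $r$ plus a function of $f$. Thus we can add it over a witness without knowing which level goes with which span.

\begin{theorem}\label{thm:width}
For every integer $\rho\geq1$,
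\[
 \omega\;\geq\;k-\frac t2\,g_\rho\!\left(\frac q2\right)-\frac\rho2.
\]
\end{theorem}

\begin{proof}
Let $u_1,\ldots,u_k$ be a $0$-witness. Associate with $u_j$ the open interval
\[
 J_j=\bigl(a(u_j)-1-q/2,\ b(u_j)-q/2\bigr),
\]
whose length is $\spn(u_j)\geq 2f_j$ for $f_j=j-\frac12$. Comparable elements get disjoint intervals. So no point belongs to more than $\omega$ of them, and
\[
 2\rho\,\omega\geq\sum_{j=1}^k|J_j\cap W|.
\]
If $u_j$ is the $i$-th element of the witness in order of level, then $\lev(u_j)\geq i$. Hence $J_j\subseteq[-r_j,r_j]$ for $r_j=q/2-i+1$. Since $q/2=k-\frac12+\frac t2$, the numbers $r_1,\ldots,r_k$ are a permutation of $f_1+\frac t2,\ldots,f_k+\frac t2$. Let $G(z)=\sum_{j=1}^k g(f_j+z)$. By Lemma~\ref{lem:window},
\[
 k-\omega\;\leq\;G(t/2)-G(0)+\sum_{j=1}^k\psi(f_j).
\]
The last sum is at most $\sum_{j=1}^{\rho}\bigl(1-(j-\frac12)/\rho\bigr)=\rho/2$. It remains to prove that $G(t/2)-G(0)\leq\frac t2\,g(q/2)$.

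For $0\leq z\leq t/2-1$, telescoping gives
\[
 G(z+1)-G(z)=g(k+\tfrac12+z)-g(\tfrac12+z)\leq g(q/2).
\]
This settles the case in which $t$ is even. When $t$ is odd we also need a half step. In this case $k\leq q/2$, and the concavity of $g$ on each $[j-1,j]$ gives
\[
 G(\tfrac12)-G(0)=\sum_{j=1}^k\bigl(g(j)-g(j-\tfrac12)\bigr)
 \leq\sum_{j=1}^k\frac{g(j)-g(j-1)}2=\frac{g(k)}2\leq\frac{g(q/2)}2.\qedhere
\]
\end{proof}

Let $D=3k-2-n$, so that Fishburn's conjecture states that $D\leq0$. By~\eqref{eq:defect} and Theorem~\ref{thm:width},
\begin{equation}
 D\;\leq\;\frac\rho2-\frac t2\bigl(2-g_\rho(q/2)\bigr)
 \qquad\text{for every integer }\rho\geq1. \label{eq:master}
\end{equation}

\begin{theorem}\label{thm:main}
Every interval order with interval count $k$ has at least $(111k-92)/38$ elements. Equivalently, every interval order with $n$ elements has a model with at most $(38n+92)/111$ lengths.
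\end{theorem}

\begin{proof}
We apply~\eqref{eq:master} twice, recalling that $q=2k-1+t$. For $\rho=\lceil q/6\rceil\leq(q+5)/6$ we have $g_\rho(q/2)\leq1$, hence
\[
 12D\leq q+5-6t=2k+4-5t.
\]
For $\rho=\lceil q/14\rceil\leq(q+13)/14$ we have $g_\rho(q/2)\leq2$, hence
\[
 28D\leq q+13=2k+12+t.
\]
The first inequality plus five times the second is $152D\leq12k+64$. Thus $D\leq(3k+16)/38$, and $n=3k-2-D\geq(111k-92)/38$.
\end{proof}

\subsection{Small interval counts}

Since $D$ is an integer, the conjecture holds as soon as the right hand side of~\eqref{eq:master} is less than $1$.

\begin{theorem}\label{thm:small}
$\sigma(k)=3k-2$ for every $k\leq13$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, an order with interval count at least $14$ has at least $39$ elements. So it suffices to rule out that $k=\IC(P)\leq13$ and $D\geq1$. In such a case $q\leq n\leq36$. We use~\eqref{eq:master} to show that $D<1$.
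\begin{description}
 \item[Case 1:] $t=0$. Taking $\rho=1$ we get $D\leq1/2$.
 \item[Case 2:] $t\geq1$ and $q\leq27$. Taking $\rho=2$ we have $g_2(q/2)\leq\log_2(31/8)<2$, so $D<1$.
 \item[Case 3:] $28\leq q\leq36$. Here $t\geq q-25$, and $\rho=3$ gives
 \[
  2D\leq3-(q-25)\log_2\frac{48}{q+6}.
 \]
 The subtracted term is at least $3\log_2(4/3)>1$ when $q\leq30$, and at least $6\log_2(8/7)>1$ when $q\geq31$. Again $D<1$.\qedhere
\end{description}
\end{proof}

\subsection{Narrow and wide orders}

When the width is small, it is better to compare the total span of a witness with the room available for it. The next section refines this argument.

\begin{theorem}\label{thm:narrow}
If $\omega\leq n/6$ or $\omega\geq n/3$, then $n\geq3\IC(P)-2$.
\end{theorem}

\begin{proof}
Suppose $n\leq3k-3$. By Dilworth's theorem, a $0$-witness $U$ of size $k$ can be partitioned into $w\leq\omega$ nonempty chains. To a chain with first element $x$ and last element $y$ assign the two numbers $a(x)$ and $q+1-b(y)$. The spans in the chain add up to at most $q+2$ minus these two numbers.

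An assigned number that is at most $p$ comes from an element of $U$ of level at most $p$, and each element gives at most two numbers. So at most $2p$ of the $2w$ numbers are at most $p$, and the sum of all of them is at least $2(1+\cdots+w)$. By~\eqref{eq:count},
\[
 k^2\leq w(q+2)-w(w+1)\leq w(n+2-2w)<w(3k-2w).
\]
That is, $(2w-k)(w-k)<0$. Therefore $\omega\geq w>k/2>n/6$.

On the other hand, $D\geq1$ and~\eqref{eq:master} with $\rho=1$ imply $t\geq1$, so $q\geq2k$. By~\eqref{eq:count}, $\omega\leq n-2k+1\leq n/3-1$.
\end{proof}

\section{Pure interval orders}
\label{sec:pure}

Say that $P$ is \emph{pure} when all its maximal antichains have the same size. In terms of graphs, all the maximal cliques have the same size. In this section we prove Fishburn's conjecture for pure orders.

If $P$ is pure then, for each $1\leq i<q$, there are as many elements with $b(x)=i$ as with $a(y)=i+1$. Fix a perfect matching between these two sets. It consists of noses of $\Syn$, which we call the \emph{links at $i$}. There is at least one link at each $i$. The links partition $X$ into $\omega$ paths of $\Syn$, called \emph{tracks}, each going from $C_1$ to $C_q$. Hence there are $n-\omega$ links. An element has level $1$ if and only if it is the first or the last of its track.

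Tracks with at most three elements can be removed at the rate that the conjecture prescribes.

\begin{lemma}\label{lem:short}
Let $T$ be a track of a pure order $P$ with $|T|\leq3$, and let $P'=P\setminus T$. Then $P'$ is either empty or a pure order for which the remaining tracks of $P$ are tracks. Moreover, $\IC_1(P)\leq\IC_1(P')+1$ if $|T|=3$, and $\IC_1(P)\leq\IC_1(P')$ if $|T|\leq2$.
\end{lemma}

\begin{proof}
The track $T$ has one element of level greater than $1$ if $|T|=3$, and none otherwise. This proves the lemma when $P'$ is empty, so assume it is not.

Say that $i<q$ \emph{survives} if some track other than $T$ has a link at $i$. Some $x\notin T$ has $b(x)=i$ if and only if $i$ survives or $i=q$. Similarly, some $x\notin T$ has $a(x)=i+1$ if and only if $i$ survives or $i=0$. Hence the canonical model of $P'$ is obtained by identifying $i$ with $i+1$ for every $i<q$ that does not survive. It follows that $P'$ is pure, and that the remaining tracks are tracks of $P'$. In particular, an element of $P'$ has level $1$ in $P'$ exactly when it has level $1$ in $P$. It also follows that, once the endpoints of $T$ are removed from the sets in~\eqref{eq:chain}, the nonempty ones are precisely the sets in~\eqref{eq:chain} for $P'$, in the same order.

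Take a model of $P'$ that attains $\IC_1(P')$. Move all the right endpoints to the right by the same small amount, so that every inequality in~\eqref{eq:chain} for $P'$ becomes strict. Equal lengths remain equal. Now insert the endpoints of $T$. An endpoint whose set $L_i$ or $R_i$ already has a point is placed at that point. The other sets lie between consecutive nonempty ones, and the strict inequalities leave room to place them in the required order. By Observation~\ref{obs:chain} we obtain a model of $P$, and it gives the stated bounds.
\end{proof}

When no such track remains, the conjectured bound holds with room to spare.

\begin{lemma}\label{lem:long}
If every track of a pure order $P$ has at least four elements, then $n>3\IC_1(P)$.
\end{lemma}

\begin{proof}
Let $U$ be a $1$-witness of size $k=\IC_1(P)$, and let $w\leq\omega$ be the number of tracks that meet $U$. Write the number of links as $n-\omega=q-1+E$, where $E\geq0$. Any $j$ of the indices $1,\ldots,q-1$ carry at most $j+E$ links.

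For a track $T$ that meets $U$, let $x_T$ and $y_T$ be its first and last elements in $U$, and put
\[
 \alpha_T=a(x_T)-1,\qquad \beta_T=q-b(y_T).
\]
No element of $U$ has level $1$. So $T$ has a link at $\alpha_T$ that enters $x_T$, and a link at $q-\beta_T$ that leaves $y_T$. The spans of the elements of $U\cap T$ add up to at most $q-\alpha_T-\beta_T$. If $z_1\leq\cdots\leq z_{2w}$ are all the numbers $\alpha_T$ and $\beta_T$, then
\begin{equation}
 k^2\leq wq-\sum_{i=1}^{2w}z_i. \label{eq:area}
\end{equation}

Fix $p\geq1$. Let $e$ be the number of indices $i$ with $z_i\leq p$, and let $v$ be the number of tracks with $x_T=y_T$, $\alpha_T\leq p$, and $\beta_T\leq p$. We bound $e$ in two ways.
\begin{enumerate}[(a)]
 \item If $\alpha_T\leq p$ then $\lev(x_T)\leq1+p$, and if $\beta_T\leq p$ then $\lev(y_T)\leq1+p$. This gives $e-v$ distinct elements of $U$ of level at most $1+p$. Since $U$ is $1$-sparse, $e-v\leq p$.
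 \item Let $Z$ be the set of indices $1\leq i<q$ with $i\leq p$ or $i\geq q-p$, so $|Z|\leq2p$. The $e$ numbers correspond to $e$ distinct links at indices of $Z$. Each of the $v$ tracks has at least three links, so it has one that neither enters nor leaves $x_T=y_T$. That link is at an index less than $\alpha_T$ or greater than $q-\beta_T$, hence in $Z$, and it is not among the previous $e$ links. Therefore $e+v\leq2p+E$.
\end{enumerate}
Adding (a) and (b), we get $2e\leq3p+E$. For $p=z_i$ we have $e\geq i$, so $3z_i\geq2i-E$. Equality cannot hold for two consecutive values of $i$, as $2i-E$ and $2i+2-E$ are not both multiples of $3$. Consequently,
\[
 3\sum_{i=1}^{2w}z_i\geq w+\sum_{i=1}^{2w}(2i-E)=4w^2+3w-2wE.
\]
Substituting in~\eqref{eq:area}, and using $3(q-1)+2E\leq3(n-\omega)\leq3(n-w)$, we obtain
\[
 3k^2\leq w\bigl(3(q-1)+2E-4w\bigr)\leq w(3n-7w)\leq\frac{9n^2}{28}.
\]
Thus $(3k)^2\leq\frac{27}{28}n^2<n^2$.
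\end{proof}

\begin{theorem}\label{thm:pure}
Every pure interval order with interval count $k$ has at least $3k-2$ elements. This is best possible for every $k$.
\end{theorem}

\begin{proof}
Let $s$ be the number of tracks of $P$ with exactly three elements. Let $P'$, with $n'$ elements, be obtained by removing all the tracks with at most three elements. By Lemma~\ref{lem:short}, $\IC_1(P)\leq\IC_1(P')+s$.
\begin{description}
 \item[Case 1:] some track does not have exactly three elements. We have $n\geq n'+3s$, strictly if some track has at most two elements. By Lemma~\ref{lem:long}, $n'\geq3\IC_1(P')$, strictly if $P'$ is not empty. At least one of the two inequalities is strict, so $n\geq3\IC_1(P)+1$. By~\eqref{eq:inner}, $n\geq3k-2$.
 \item[Case 2:] every track has three elements. Then $n=3\omega$ and there are $2\omega$ links, so $q\leq2\omega+1$. If $k>\omega$, then $t=q-2k+1\leq0$, hence $t=0$. Theorem~\ref{thm:width} with $\rho=1$ now gives $\omega\geq k-\frac12$, a contradiction. Thus $n=3\omega\geq3k$.
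\end{description}
The bound is attained by $N_k$, which is pure.
\end{proof}

The theorem degrades gradually as the order departs from being pure.

\begin{corollary}
Every interval order satisfies $n\geq3\IC(P)-2-\sum_{i=1}^{q-1}\bigl||C_{i+1}|-|C_i|\bigr|$.
\end{corollary}

\begin{proof}
Let $\delta_i=|C_{i+1}|-|C_i|$. Add to the canonical model $\delta_i$ copies of $[1,i]$ if $\delta_i>0$, and $-\delta_i$ copies of $[i+1,q]$ if $\delta_i<0$. The resulting order is pure. It contains $P$, so its interval count is at least $\IC(P)$, and Theorem~\ref{thm:pure} applies.
\end{proof}

\section{Further remarks}
\label{sec:remarks}

Our results place $\sigma(k)$ between $3k-2-(3k+16)/38$ and $3k-2$. The first undecided value is $\sigma(14)$, which is either $39$ or $40$. The proofs are constructive. To get the model promised by Theorem~\ref{thm:main}, choose the best $p$ in~\eqref{eq:upper}, write down the model of Corollary~\ref{cor:classes}, and stretch its first $p$ levels.

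By~\eqref{eq:defect}, the conjecture would follow from $\omega\geq k-t$. Theorem~\ref{thm:width} loses a logarithmic factor in front of $t$, and this loss is the source of the term $3k/38$. For pure orders we avoid it by removing the tracks with three elements. There, the first and last elements of a removed track have level $1$, so all of them can share one length. In a general order a path of noses can start and end far from the ends of the model, and we do not know how to put its first and last elements back without creating new lengths. An analogue of Lemma~\ref{lem:short} for such paths is the natural next step.

Finally, Lemma~\ref{lem:long} says more than we used. By its proof and~\eqref{eq:inner}, a pure order in which every track has at least four elements has interval count at most $\sqrt{3/28}\,n+1<0.328n+1$. We do not know the best constant for these orders.

\small
\begin{thebibliography}{99}

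\bibitem{Polyhedron}
C.~Bir\'o, A.~E. K\'ezdy, and J.~Lehel.
\newblock The length polyhedron of an interval order.
\newblock arXiv:2410.21468, 2024.

\bibitem{TwoCount}
C.~Bir\'o, A.~E. K\'ezdy, and J.~Lehel.
\newblock Two-count interval representation of a permutation.
\newblock arXiv:2411.11133, 2024.

\bibitem{Hilbert}
C.~Bir\'o, A.~E. K\'ezdy, and J.~Lehel.
\newblock Hilbert fragments.
\newblock arXiv:2610.02450, 2026.

\bibitem{BIT}
S.~Boyadzhiyska, G.~Isaak, and A.~N. Trenk.
\newblock Interval orders with two interval lengths.
\newblock arXiv:1707.08093, 2017.

\bibitem{Survey}
M.~R. Cerioli, F.~S. Oliveira, and J.~L. Szwarcfiter.
\newblock The interval count of interval graphs and orders: a short survey.
\newblock \emph{J. Braz. Comput. Soc.}, 18:103--112, 2012.

\bibitem{CLRS}
T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest, and C.~Stein.
\newblock \emph{Introduction to Algorithms}.
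\newblock MIT Press, third edition, 2009.

\bibitem{Fishburn}
P.~C. Fishburn.
\newblock \emph{Interval Orders and Interval Graphs}.
\newblock John Wiley \& Sons, New York, 1985.

\bibitem{FMOS}
M.~C. Francis, L.~S. Medeiros, F.~S. Oliveira, and J.~L. Szwarcfiter.
\newblock On subclasses of interval count two and on Fishburn's conjecture.
\newblock \emph{Discrete Appl. Math.}, 323:236--251, 2022.

\bibitem{Isaak}
G.~Isaak.
\newblock Interval order representation via shortest paths.
\newblock In \emph{The Mathematics of Preference, Choice and Order: Essays in Honor of Peter C. Fishburn}. Springer, 2009.

\bibitem{LAP}
R.~Leibowitz, S.~F. Assmann, and G.~W. Peck.
\newblock The interval count of a graph.
\newblock \emph{SIAM J. Algebraic Discrete Methods}, 3:485--494, 1982.

\bibitem{Pirlot90}
M.~Pirlot.
\newblock Minimal representation of a semiorder.
\newblock \emph{Theory and Decision}, 28:109--141, 1990.

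\bibitem{Pirlot91}
M.~Pirlot.
\newblock Synthetic description of a semiorder.
\newblock \emph{Discrete Appl. Math.}, 31:299--308, 1991.

\bibitem{PirlotVincke}
M.~Pirlot and P.~Vincke.
\newblock \emph{Semiorders}.
\newblock Kluwer, Dordrecht, 1997.

\bibitem{Soulignac}
F.~J. Soulignac.
\newblock Bounded, minimal, and short representations of unit interval and unit circular-arc graphs.
\newblock arXiv:1408.3443, 2014.

\end{thebibliography}

\end{document}
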